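\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Subsolutions for Muskat by averaging]{Subsolutions for the Muskat problem by local averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of F\"orster and Sz\'ekelyhidi that the incompressible porous media equations have infinitely many admissible weak solutions for Muskat-type data, in the unstable regime and, for non-horizontal interfaces, in the stable regime. The centre of the mixing zone is moved by the normal velocity averaged over a window of size $t^\theta$. For $\theta$ slightly below $1$ this is an ordinary differential equation in a H\"older space, and the averaging error is small enough to be absorbed by the subsolution. No expansion in time is needed. The proof applies to $C^{1,\alpha}$ interfaces at bounded distance from a line.
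\end{abstract}

\maketitle

\section{Introduction}

Two incompressible fluids of equal viscosity, driven by gravity through a homogeneous porous medium in the plane, are modelled by the incompressible porous media (IPM) system
\begin{equation}\label{IPM}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\dv u&=0,\\
u+\nabla p&=-(0,\rho),\\
\rho(\cdot,0)&=\rho_0,
\end{aligned}
\end{equation}
for the density $\rho$, velocity $u$ and pressure $p$. The data of interest here consist of two constant densities separated by a graph:
\begin{equation}\label{init}
\rho_0(x)=\begin{cases}\rho^+&x_2>z_0(x_1),\\ \rho^-&x_2<z_0(x_1).\end{cases}
\end{equation}
The configuration is called unstable if $\rho^+>\rho^-$ and stable if $\rho^+<\rho^-$.

\subsection*{The Muskat problem}

If the interface is required to stay sharp, it has to move with the normal component of $u$. The resulting nonlocal equation is the Muskat problem. It is locally well-posed in Sobolev spaces in the stable case and ill-posed in the unstable case \cite{CG}. In the latter one expects the interface to open into a region in which the fluids mix. For a flat interface, Otto \cite{Otto} described this region by a relaxation of the problem.

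\subsection*{Weak solutions and admissibility}

Mixing can be accommodated within the following class of solutions.

\begin{definition}
A pair $(\rho,u)\in L^\infty(\R^2\times(0,T))$ is a \emph{weak solution} of \eqref{IPM} if $\dv u=0$ and $\curl u=-\partial_{x_1}\rho$ in the sense of distributions, and
\[
\int_0^T\!\!\int_{\R^2}\rho\,(\partial_t\phi+u\cdot\nabla\phi)\,dx\,dt+\int_{\R^2}\rho_0\,\phi(\cdot,0)\,dx=0
\]
for all $\phi\in C_c^\infty(\R^2\times[0,T))$. It is \emph{admissible} if $\rho$ lies between $\rho^-$ and $\rho^+$ almost everywhere.
\end{definition}

C\'ordoba, Faraco and Gancedo \cite{CFG} showed by convex integration that weak solutions are not unique. Sz\'ekelyhidi \cite{Sz} reduced the construction of admissible ones to that of a \emph{subsolution}, and treated the flat unstable interface.

\subsection*{Mixing solutions for curved interfaces}

Castro, C\'ordoba and Faraco \cite{CCF} built subsolutions for unstable $H^5$ interfaces. Their mixing zone is a strip $|x_2-z(x_1,t)|<ct$, and its centre solves
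\begin{equation}\label{e:CCF}
\partial_tz=\bar w,
\end{equation}
where $\bar w$ is the mean of the normal velocity across the strip. Solving \eqref{e:CCF} requires a delicate semiclassical analysis.

F\"orster and Sz\'ekelyhidi \cite{FS} observed that it suffices to satisfy such an equation approximately as $t\to0$. They use piecewise constant densities and $z=z_0+tz_1+\frac12t^2z_2$. To find $z_1$ and $z_2$ they expand the velocity in time and prove weighted Schauder estimates for a family of singular integral operators. Noisette and Sz\'ekelyhidi \cite{NS} shortened this argument in the unstable case and allowed $c$ to vary along the interface; theirs is the simplest earlier proof known to us. Expansions in time are also used for non-graphical interfaces in \cite{CFM22} and for unequal viscosities in \cite{LM}.

\subsection*{The main result}

For $0<\alpha<1$ we write
\[
\|f\|_\alpha=\sup|f|+\sup_{a\ne b}\frac{|f(a)-f(b)|}{|a-b|^\alpha},\qquad
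\|f\|_{1,\alpha}=\sup|f|+\|f'\|_\alpha ,
\]
and $C^{1,\alpha}(\R)$ denotes the space of $C^1$ functions with $\|f\|_{1,\alpha}<\infty$.

\begin{theorem}\label{t:main}
Let $z_0(s)=\beta s+\bar z_0(s)$ with $\beta\in\R$ and $\bar z_0\in C^{1,\alpha}(\R)$, $0<\alpha<1$. Assume that either
\begin{enumerate}
\item[(i)] $\rho^+>\rho^-$, or
\item[(ii)] $\rho^+<\rho^-$ and $\inf_\R|z_0'|>0$.
\end{enumerate}
Then there is $T_*>0$ such that \eqref{IPM}--\eqref{init} has infinitely many admissible weak solutions on $[0,T_*)$.

The fluids mix in a strip $|x_2-z(x_1,t)|<\frac12|\rho^+-\rho^-|\,ct$. One may prescribe any $0<c<2$ in case (i) and any sufficiently small $c>0$ in case (ii), with $T_*$ depending on $c$.
\end{theorem}

This contains the main theorem of \cite{FS}. There $\bar z_0$ belongs to $C^{3,\alpha}$ and decays with its derivatives like $|s|^{-1-\alpha}$, and in the stable case $\|\bar z_0'\|_{L^\infty}<|\beta|$, which implies $\inf|z_0'|>0$. The range $c<2$ is the one reached in \cite[Section 5]{FS}. We do not treat the variable speeds of \cite{NS}, and we do not optimize $c$ in the stable case.

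The idea is to replace \eqref{e:CCF} by
\begin{equation}\label{e:z}
\partial_tz(s,t)=\frac1{2\delta}\int_{-\delta}^{\delta}\bar w(s+r,t)\,dr,
\qquad \delta=t^\theta,\qquad \frac1{1+\alpha}<\theta<1 .
\end{equation}
If $z\in C^{1,\alpha}$, then $\bar w\in C^\alpha$. The average restores the lost derivative at the cost of a factor $t^{-\theta}$, which is integrable because $\theta<1$. Hence \eqref{e:z} is solvable, whatever the sign of $\rho^+-\rho^-$. On the other hand, $\bar w-\partial_tz$ is the $s$-derivative of a function of size $\delta^{1+\alpha}$, which is $o(t)$ because $\theta(1+\alpha)>1$. A subsolution can absorb an error of this kind.

The linear density profile that we use and the quantity $\bar w$ come from \cite{CCF}. That an error $\partial_s\,o(t)$ is harmless is the insight of \cite{FS}, stated in integrated form in \cite[Proposition 2.1]{NS}. The use of a flux along the interface in the stable case goes back to \cite{CCF,FS}. Smoothing an ill-posed contour equation at a fixed scale is familiar from vortex-blob methods \cite{Kr}. What we add is the time-dependent scale in \eqref{e:z}, which makes the smoothed equation produce an exact subsolution. As in \cite{FS,NS}, the passage from subsolutions to solutions is quoted from \cite{Sz,CCF}. The only other result we quote is the Schauder--Tychonoff fixed point theorem.

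Section \ref{s:sub} gives a criterion for the existence of a subsolution, Section \ref{s:u} proves the H\"older bound for the velocity, and Section \ref{s:z} solves \eqref{e:z} and concludes.

\section{Subsolutions for the IPM system}\label{s:sub}

If $(\rho,u)$ is a weak solution, $a>0$ and $b\in\R$, then $(a\rho(x,at)+b,\,au(x,at))$ is a weak solution as well. Taking $a=\frac12|\rho^+-\rho^-|$ and $b=\frac12(\rho^++\rho^-)$, we may therefore assume
\[
\rho^\pm=\pm\sigma,\qquad
\sigma=\begin{cases}1&\text{in the unstable case,}\\-1&\text{in the stable case.}\end{cases}
\]
Let $c>0$ and let $z$ be continuous on $\R\times[0,T)$ with $z(\cdot,0)=z_0$. Put $e_2=(0,1)$ and
\[
\lambda=\frac{x_2-z(x_1,t)}{ct},\qquad
\Omega_{mix}=\{(x,t)\in\R^2\times(0,T):\,|\lambda|<1\}.
\]

\begin{definition}\label{d:sub}
A triple $(\rho,u,m)\in L^\infty(\R^2\times(0,T))$ is an \emph{admissible subsolution} with mixing zone $\Omega_{mix}$ if
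\begin{enumerate}
\item[(i)] in the sense of distributions,
\[
\partial_t\rho+\dv m=0,\quad \rho|_{t=0}=\rho_0,\quad \dv u=0,\quad \curl u=-\partial_{x_1}\rho;
\]
\item[(ii)] $\rho=\rho^\pm$ and $m=\rho u$ where $\pm\lambda>1$;
\item[(iii)] in $\Omega_{mix}$ the triple is continuous and
\begin{equation}\label{e:hull}
\bigl|m-\rho u+\tfrac12(1-\rho^2)e_2\bigr|<\tfrac12(1-\rho^2).
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Section 4]{Sz}, \cite[Section 3]{CCF}}]\label{t:h}
If an admissible subsolution exists, then \eqref{IPM} has infinitely many weak solutions on $[0,T)$ with $|\rho|=1$ almost everywhere. They coincide with the subsolution outside $\Omega_{mix}$, and in every ball contained in $\Omega_{mix}$ their density takes each of the values $\pm1$ on a set of positive measure.
\end{theorem}

To obtain bounded velocities, these references impose three further inequalities containing a parameter $M$. They hold for large $M$, since $u$ is bounded and \eqref{e:hull} gives $|m\mp u|\le(1\mp\rho)(|u|+2)$.

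We take the density
\begin{equation}\label{e:rho}
\rho=\sigma\max\{-1,\min\{1,\lambda\}\},
\end{equation}
and use $s=x_1$ and $\lambda$ as coordinates in $\Omega_{mix}$. Given a velocity field $u$, its normal component and the mean of this component across the strip are
\[
w(s,\lambda,t)=u\bigl(s,z(s,t)+ct\lambda,t\bigr)\cdot(-\partial_sz,1),\qquad
\bar w(s,t)=\frac12\int_{-1}^1w\,d\lambda .
\]
Below, $o(1)$ and $o(t)$ refer to $t\to0$ and are uniform in $s\in\R$ and $|\lambda|\le 1$.

\begin{theorem}\label{t:sub}
Let $z_0$ and $c$ be as in Theorem \ref{t:main}, and let $z$ be $C^1$ for $t>0$. Let $\rho$ be given by \eqref{e:rho}, and let $u$ be bounded and continuous on $\R^2\times(0,T)$ with $\dv u=0$ and $\curl u=-\partial_{x_1}\rho$. Suppose that
\begin{align}
&\partial_sz=z_0'+o(1),\qquad w-\partial_tz=o(1),\label{c1}\\
&\bar w-\partial_tz=\partial_sg\quad\text{for some continuous } g(s,t)=o(t).\label{c2}
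\end{align}
Then there are $T_*\in(0,T]$ and $m$ such that $(\rho,u,m)$ is an admissible subsolution on $[0,T_*)$.
\end{theorem}

\begin{proof}
We look for $m=\rho u-q$, where $q=0$ outside $\Omega_{mix}$ and
\[
q=A\,(1,\partial_sz)+B\,e_2\quad\text{in }\Omega_{mix}.
\]
For $t>0$ the density is locally Lipschitz, so $\partial_t\rho+\dv m=0$ is equivalent to $\dv q=\partial_t\rho+u\cdot\nabla\rho$. The right-hand side vanishes where $|\lambda|>1$, and in $\Omega_{mix}$
\[
ct\,(\partial_t\rho+u\cdot\nabla\rho)=\sigma(w-\partial_tz-c\lambda).
\]
For a test function $\phi(x)$, write $\hat\phi(s,\lambda)=\phi(s,z+ct\lambda)$. Then
\[
\int_{\R^2}q\cdot\nabla\phi\,dx=\int_\R\int_{-1}^1\bigl(ct\,A\,\partial_s\hat\phi+B\,\partial_\lambda\hat\phi\bigr)\,d\lambda\,ds .
\]
Since $dx=ct\,d\lambda\,ds$, integration by parts shows that it suffices to have
\begin{equation}\label{e:AB}
ct\,\partial_sA+\partial_\lambda B=\sigma(w-\partial_tz-c\lambda),\qquad B|_{\lambda=\pm1}=0 .
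\end{equation}

Set $E=w-\partial_tz-\frac32(1-\lambda^2)\partial_sg$. By \eqref{c2} we have $\int_{-1}^1E\,d\lambda=0$. Hence, for any constant $\kappa$, the continuous functions
\[
A=\frac{1-\lambda^2}2\Bigl(\kappa+\frac{3\sigma g}{ct}\Bigr),\qquad
B=\frac{1-\lambda^2}2\,\sigma c+\sigma\int_{-1}^\lambda E(s,\mu,t)\,d\mu
\]
satisfy \eqref{e:AB}.

By \eqref{c1}, $\partial_sg=\bar w-\partial_tz=o(1)$, and so $E=o(1)$. As $E$ has mean zero in $\lambda$, we may integrate from the nearer endpoint and get
\[
\Bigl|\int_{-1}^\lambda E\,d\mu\Bigr|\le(1-|\lambda|)\,o(1)\le(1-\lambda^2)\,o(1).
\]
Together with $g=o(t)$, this gives
\[
\frac{2q}{1-\lambda^2}-e_2=\bigl(\kappa,\ \kappa z_0'+\sigma c-1\bigr)+o(1).
\]
Inequality \eqref{e:hull} says that the left-hand side has length less than $1$. It therefore holds on some interval $(0,T_*)$ provided
\begin{equation}\label{e:kappa}
\sup_s\,\bigl[\kappa^2+(\kappa z_0'(s)+\sigma c-1)^2\bigr]<1 .
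\end{equation}

\smallskip
\noindent\textbf{Unstable case.} For $0<c<2$, take $\kappa=0$.

\smallskip
\noindent\textbf{Stable case.} Here $z_0'$ has constant sign and $\ell\le|z_0'|\le L$ for some $\ell,L>0$. Take $\kappa=(2c/\ell)\sgn z_0'$. If $c\le\ell/(2L)$, then $2c\le\kappa z_0'\le1$. The supremum in \eqref{e:kappa} is then at most $4c^2/\ell^2+(1-c)^2$, which is less than $1$ for small $c$.

\smallskip
Finally, $m$ is bounded by \eqref{e:hull}, and $\rho(\cdot,t)\to\rho_0$ almost everywhere as $t\to0$. Thus the conservation law holds with the initial datum $\rho_0$.
\end{proof}

\section{The velocity $u$}\label{s:u}

Let
\[
X=\{z\in C^1(\R):\ \|z-z_0\|_{1,\alpha}\le1\},
\]
with the topology of locally uniform convergence. By the Arzel\`a--Ascoli theorem $X$ is compact, and convergence in $X$ implies locally uniform convergence of the derivatives. From now on $C$ and $C_0$ denote constants depending only on $z_0$ and $\alpha$.

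We first consider a sharp interface. The following lemma is a form of the classical Plemelj--Privalov theorem \cite{Mu}. We prove it by the gradient argument of Hardy and Littlewood (cf.\ \cite[Chapter 5]{Du}).

\begin{lemma}\label{l:U}
For every $z\in X$ there is a vector field $U_z$, defined off the graph of $z$, with the following properties.
\begin{enumerate}
\item[(i)] $|U_z|\le C$, and in the sense of distributions on $\R^2$
\[
\dv U_z=0,\qquad \curl U_z=-\partial_{x_1}\sgn(x_2-z(x_1)).
\]
\item[(ii)] For $h\neq0$, $U_z(s,z(s)+h)$ is jointly continuous in $(z,s,h)$.
\item[(iii)] The function $N_z(s,h)=U_z(s,z(s)+h)\cdot(-z'(s),1)$ extends continuously to $(s,h)\in\R^2$, and $\|N_z\|_\alpha\le C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$. Put $\zeta(y)=y+iz(y)$, $\varrho(x)=\sgn(x_2-z(x_1))$, and
\[
F(x)=\frac1\pi\lim_{n\to\infty}\int_{-n}^n\frac{dy}{x-\zeta(y)},\qquad U_z=\overline F-\varrho\,e_2 .
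\]

\subsubsection*{Step 1: The equations}
Since $\zeta(y)+\zeta(-y)$ is bounded, the contributions of $y$ and $-y$ add up to $O(y^{-2})$ as $y\to\infty$, locally uniformly in $x\in\C$. So the limit exists off the graph and in $L^1_{loc}(\C)$, and $F$ is holomorphic off the graph. The function $1/(\pi x)$ is a fundamental solution of $\bar\partial=\frac12(\partial_{x_1}+i\partial_{x_2})$. Hence $\bar\partial F$ is the measure $dy$ on the graph, which equals $\frac12\partial_{x_2}\varrho$. Since $2\bar\partial F=\dv\overline F-i\curl\overline F$, we obtain $\dv\overline F=\partial_{x_2}\varrho$ and $\curl\overline F=0$. These are the equations in (i).

\subsubsection*{Step 2: Boundedness and continuity}
Let $x=\zeta(s)+ih$ with $h\ne0$, and set
\[
D(\xi)=x-\zeta(s-\xi)=\xi+i\bigl(h+z(s)-z(s-\xi)\bigr),\qquad
D_0(\xi)=\xi+i\bigl(h+z'(s)\xi\bigr).
\]
As $z'$ is bounded and $\alpha$-H\"older continuous,
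\begin{equation}\label{e:D}
|D|,\,|D_0|\ge C^{-1}(|\xi|+|h|),\qquad |D-D_0|\le C|\xi|^{1+\alpha}.
\end{equation}
The integrand defining $F$ tends to zero at infinity, so we may centre the interval of integration at $y=s$. Pairing $\xi$ with $-\xi$ gives
\begin{equation}\label{e:F}
F(x)=\frac i\pi\int_0^\infty\frac{2h+2z(s)-z(s-\xi)-z(s+\xi)}{D(\xi)D(-\xi)}\,d\xi .
\end{equation}
The second difference of $z$ does not see the linear part $\beta s$, so it is bounded by $C\min\{1,\xi^{1+\alpha}\}$. Therefore
\[
|F(x)|\le C\int_0^\infty\Bigl(\frac{|h|}{(\xi+|h|)^2}+\frac{\min\{1,\xi^{1+\alpha}\}}{\xi^2}\Bigr)d\xi\le C .
\]
This completes (i). Dominated convergence in \eqref{e:F} gives (ii).

\subsubsection*{Step 3: The H\"older estimate}
We have $F'(x)=-\frac1\pi\int_\R D^{-2}\,d\xi$. Also $\int_\R D_0^{-2}\,d\xi=0$, because $D_0$ is affine, nonconstant and has no real zero. By \eqref{e:D},
\[
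|F'(x)|\le\frac1\pi\int_\R\bigl|D^{-2}-D_0^{-2}\bigr|\,d\xi
\le C\int_\R\frac{|\xi|^{1+\alpha}}{(|\xi|+|h|)^3}\,d\xi\le C|h|^{\alpha-1}.
\]
Thus $G(s,h)=U_z(s,z(s)+h)$ satisfies $|\nabla G|\le C|h|^{\alpha-1}$ for $h\ne0$. Join two points $P,Q\in\{h>0\}$ at distance $d$ by the polygon with vertices $P$, $P+de_2$, $Q+de_2$, $Q$. This gives
\[
|G(P)-G(Q)|\le 2C\int_0^dh^{\alpha-1}\,dh+Cd\cdot d^{\alpha-1}\le Cd^\alpha .
\]
The same holds in $\{h<0\}$. So $U_z$ has continuous traces on both sides of the graph, and $\|N_z\|_\alpha\le C$ on each half-plane. Since $\dv U_z=0$ across the graph, the two normal traces agree by the divergence theorem. This proves (iii).
\end{proof}

Now let $t\mapsto z(t)=z(\cdot,t)$ be a continuous curve in $X$. The density \eqref{e:rho} is an average of sharp interfaces,
\[
\rho(x,t)=\frac\sigma2\int_{-1}^1\sgn\bigl(x_2-ct\mu-z(x_1,t)\bigr)\,d\mu ,
\]
and accordingly we set
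\begin{equation}\label{e:u}
u(x,t)=\frac\sigma2\int_{-1}^1U_{z(t)}(x-ct\mu\,e_2)\,d\mu .
\end{equation}
By Lemma \ref{l:U}(i), $u$ is bounded, $\dv u=0$ and $\curl u=-\partial_{x_1}\rho$. By (ii) and dominated convergence, $u$ is continuous for $t>0$. Its normal component is
\[
w(s,\lambda,t)=\frac\sigma2\int_{-1}^1N_{z(t)}\bigl(s,ct(\lambda-\mu)\bigr)\,d\mu .
\]
Hence $\bar w(\cdot,t)=W[z(t),t]$, where for $f\in X$ and $t>0$
\[
W[f,t](s)=\frac\sigma4\int_{-1}^1\int_{-1}^1N_f\bigl(s,ct(\lambda-\mu)\bigr)\,d\mu\,d\lambda .
\]
Again by (ii) and dominated convergence, $W[f,t](s)$ is jointly continuous in $(f,t,s)$. By (iii),
\begin{equation}\label{e:W}
\|W[f,t]\|_\alpha\le C_0,\qquad |w-\bar w|\le C_0(2ct)^\alpha\quad\text{for }|\lambda|\le1 .
\end{equation}

\section{Construction of the curve $z$}\label{s:z}

Fix $c>0$ and $\frac1{1+\alpha}<\theta<1$, and write $\delta=t^\theta$.

\begin{theorem}\label{t:z}
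There are $T>0$ and a continuous curve $z:[0,T]\to X$ with $z(0)=z_0$ such that $z(s,t)$ is $C^1$ for $t>0$ and solves \eqref{e:z}. With $u$ given by \eqref{e:u}, it satisfies \eqref{c1} and \eqref{c2}.
\end{theorem}

\begin{proof}\hfill

\subsubsection*{Step 1: Solving \eqref{e:z}}
For $f\in X$ and $0<t\le1$ let
\[
V[f,t](s)=\frac1{2\delta}\int_{-\delta}^\delta W[f,t](s+r)\,dr .
\]
Then $\partial_sV=\frac1{2\delta}\bigl(W(s+\delta)-W(s-\delta)\bigr)$. So $V$ and $\partial_sV$ are jointly continuous in $(f,t,s)$, and by \eqref{e:W}
\begin{equation}\label{e:V}
|V[f,t]|\le C_0,\qquad \|V[f,t]\|_{1,\alpha}\le2C_0\,t^{-\theta}.
\end{equation}
Choose $0<T\le1$ with $2C_0T^{1-\theta}\le1-\theta$. Let $K$ be the set of functions $z$ on $\R\times[0,T]$ such that
\[
z(\cdot,t)\in X,\qquad |z(s,t)-z(s,t')|\le C_0|t-t'|\qquad\text{for all }s,t,t'.
\]
This set is nonempty and convex. By the Arzel\`a--Ascoli theorem it is compact in $C(\R\times[0,T])$, with the topology of locally uniform convergence. For $z\in K$ define
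\[
(Sz)(s,t)=z_0(s)+\int_0^tV[z(\tau),\tau](s)\,d\tau .
\]
By \eqref{e:V}, $Sz$ is $C_0$-Lipschitz in $t$ and
\begin{equation}\label{e:S}
\|(Sz)(t)-z_0\|_{1,\alpha}\le\frac{2C_0}{1-\theta}\,t^{1-\theta}\le1 .
\end{equation}
Thus $S$ maps $K$ into $K$. If $z_k\to z$ in $K$, then $Sz_k\to Sz$ pointwise by dominated convergence, and hence in $K$ by equicontinuity.

A continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point (Schauder--Tychonoff, \cite[Theorem 5.28]{Ru}). So there is $z\in K$ with $z=Sz$. Its derivatives $\partial_sz$ and $\partial_tz=V[z(t),t]$ are continuous for $t>0$, and the last identity is \eqref{e:z}.

\subsubsection*{Step 2: The condition \eqref{c1}}
By \eqref{e:S}, $\partial_sz-z_0'=O(t^{1-\theta})$. By \eqref{e:z} and \eqref{e:W},
\[
|w-\partial_tz|\le|w-\bar w|+|\bar w-\partial_tz|\le C_0(2ct)^\alpha+C_0\delta^\alpha=o(1).
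\]

\subsubsection*{Step 3: The condition \eqref{c2}}
The continuous function
\[
g(s,t)=\frac1{2\delta}\int_{-\delta}^\delta\int_{s+r}^s\bar w(y,t)\,dy\,dr
\]
satisfies $\partial_sg=\bar w-\partial_tz$ by \eqref{e:z}. Since $\int_{-\delta}^\delta r\,dr=0$, replacing $\bar w(y,t)$ by $\bar w(y,t)-\bar w(s,t)$ in the integral does not change $g$. Hence \eqref{e:W} gives
\[
|g|\le C_0\,\delta^{1+\alpha}=C_0\,t^{\theta(1+\alpha)}=o(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Normalize the densities as in Section \ref{s:sub}. Take $z$ from Theorem \ref{t:z}, and define $\rho$ and $u$ by \eqref{e:rho} and \eqref{e:u}. Theorem \ref{t:sub} completes them to an admissible subsolution on some interval $[0,T_*)$. Theorem \ref{t:h} then yields infinitely many admissible weak solutions which mix in $\Omega_{mix}$. Undoing the normalization multiplies the speed $c$ by $\frac12|\rho^+-\rho^-|$.
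\end{proof}

\end{document}
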